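\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Ost}{O^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\title{Dynamic Geometric Connectivity: Closing In on Range Searching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, P\u{a}tra\c{s}cu, and Roditty showed that connectivity among $n$ geometric objects can be maintained in sublinear time per insertion or deletion. Their update time is about $n^{1-1/(d(2d+1))}$ for objects with $d$ degrees of freedom, whereas range searching in linear space costs about $n^{1-1/d}$. We remove most of this gap.

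\smallskip
{\bf Semialgebraic objects} with $d\ge2$ degrees of freedom can be maintained in $\Ost(n^{1-\frac{2}{3d+2}})$ amortized time per update. For triangles and tetrahedra in three dimensions, the exponent drops from $35/36$ to $6/7$.

\smallskip
{\bf Balls} of arbitrary radii in $\R^D$ can be maintained in $\Ost(n^{1-\frac{1}{D+3}})$ amortized time per update. The previous bound was $\Ost(n^{1-\frac{1}{(D+1)(2D+3)}})$, and the linear-space range searching bound is $\Ost(n^{1-\frac1{D+1}})$.

\smallskip
In both cases the product of update time and query time is $\Ost(n)$. The updates are online, and no fast matrix multiplication is used. We also give evidence that a method which sees a new object only through linear-space canonical subsets cannot get below $n^{1-1/(2d)}$. Our bounds are below this threshold for all $d\ge3$.
\end{abstract}

\section{Introduction}

\subsection{Connectivity without the Edges}

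In \emph{dynamic geometric connectivity}, a set $S$ of $n$ objects undergoes insertions and deletions, and a query asks whether two of the objects are connected in the intersection graph of $S$. One update can create or destroy $n-1$ edges. A sublinear solution must therefore work without ever writing the graph down.

\paragraph{Previous bounds.}
Chan, P\u{a}tra\c{s}cu, and Roditty~\cite{CPR} proved two theorems about updates of this kind. The first concerns \emph{subgraph connectivity}, where vertices of a fixed $m$-edge graph are switched on and off. It gives update time\footnote{$\Ot$ suppresses polylogarithmic factors, and $\Ost$ suppresses factors $n^\eps$ for any fixed $\eps>0$. Update bounds are amortized. We use the real RAM with the usual constant-time operations on polynomials of constant degree. Some range searching structures that we call are built by Las Vegas algorithms, so update bounds are in expectation. Answers are always correct.} $\Ot(m^{2/3})$, which is conditionally optimal for combinatorial algorithms~\cite{JX}.

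The second \cite[Theorem~5]{CPR} extends the method to geometry. If range searching in near-linear space takes time $n^{1-b}$, where $b\le1/2$, then updates take time $\Ot(n^{1-b^2/(2+b)})$. For objects with $d$ degrees of freedom one has $b\approx1/d$. The authors identify $n^{1-b}$ as the natural barrier, and point out that their saving in the exponent is only quadratic in $b$. They obtain a saving linear in $b$ when the updates are known in advance, using fast rectangular matrix multiplication.

\subsection{Our Results}

We improve the geometric theorem in every dimension. Theorem~\ref{main} reduces dynamic connectivity to two standard forms of range searching, and yields update time $\Ost(n^{1-\gamma})$ with query time $\Ost(n^\gamma)$. The table lists the saving $\gamma$ in the update exponent.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
objects & method of \cite{CPR} & this paper & barrier $b$\\ \hline
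$d\ge2$ degrees of freedom & $\frac1{d(2d+1)}$ & $\frac{2}{3d+2}$ & $\frac1d$\\
balls in $\R^D$ & $\frac1{(D+1)(2D+3)}$ & $\frac1{D+3}$ & $\frac1{D+1}$\\
balls in $\R^3$ & $1/36$ & $1/6$ & $1/4$\\
simplices in $\R^D$ & $\Theta(D^{-4})$ & $\Theta(D^{-2})$ & $\Theta(D^{-2})$\\
simplices in $\R^3$ & $1/36$ & $1/7$ & $1/4$
\end{tabular}
\end{center}

We always recover at least half of the saving $b$, and at least $\frac23-o(1)$ of it as $d$ grows. For balls we recover a fraction $1-o(1)$. Our online update bounds are also smaller than the offline bounds of~\cite{CPR}. For $d=1$ we get $\gamma=1/3$, which covers axis-parallel boxes, and hence the exponents of the subgraph connectivity theorem. The price is space, which we bound only by $\Ost(n^{2-\gamma})$.

\paragraph{The ideas.}
From~\cite{CPR} we take the use of phases, the distinction between small and large components, the splitting of smaller sets from larger ones, and the representation of bicliques by paths. To these we add three things.

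First, we replace the components by a family of connected sets, called \emph{clusters}, of which only $O(\lg n)$ change per update, amortized. We can then afford to spend a whole update's worth of time on each cluster, and the structures built on clusters can outlive a phase.

Second, we spend that time on range searching structures of superlinear size. They describe the clusters met by a new object as a short explicit list together with only $\Ost(1)$ precomputed \emph{buckets}.

Third, we do not compute which new objects meet which buckets. We assume that they all do, and check only the assumptions on which the current spanning forest relies. Each check is one emptiness query. This is what lets balls benefit from the speed of halfspace emptiness searching.

\paragraph{More results.}
Section~\ref{sec:limits} discusses limits. The product of our update and query times is conditionally optimal for simplices in $\R^3$. A short reduction also shows that the interface to geometry used in~\cite{CPR} is unlikely to support a saving above $b/2$. We do not reach the barrier $n^{1-b}$ itself, and we do not claim that our update exponents are optimal for $d\ge2$.

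\section{Related Work}

\paragraph{Graphs.}
Chan~\cite{Chan} gave the first sublinear bound for subgraph connectivity in general graphs, and showed that the problem embeds into connectivity of $O(m)$ axis-parallel segments in $\R^3$. Duan~\cite{Duan} and Duan and Zhang~\cite{DZ} obtained worst-case bounds. Conditional lower bounds appear in~\cite{AV,HKNS,JX}.

For edge updates we use the structure of Holm, de Lichtenberg, and Thorup~\cite{HLT}. It maintains a spanning forest of a multigraph in polylogarithmic amortized time per update. It answers connectivity queries, and can give the size of a tree or list its vertices. An edge leaves the forest only when it is deleted from the graph.

\paragraph{Geometry.}
Most later work on geometric connectivity is about the plane. Chan and Huang~\cite{CH}, building on Afshani and Chan~\cite{AC}, achieve constant query time there, with update time $\Ost(n^{7/8})$ for disks and $\Ost(n^{20/21})$ for segments. Faster structures exist for disks and squares of restricted size ratio~\cite{Disk,Square}. Our method makes no use of planarity or of size ratios.

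Chan and Huang also observe that the bound stated in~\cite{CPR} for simplices in $\R^D$ wrongly takes $b=1/D$, and that the method gives a saving of $\Theta(D^{-4})$. The table uses the corrected value. Our bound for simplices is better than the one originally stated as well.

\section{Dynamic Geometric Connectivity with $\Ost(n^{1-\gamma})$ Update Time}

\subsection{Two range searching properties}

Fix a class of objects in which two objects can be tested for intersection in constant time. The algorithm needs the following two properties, for constants $1\le e\le d$. They are verified in Section~\ref{sec:objects}. The input sets may contain several copies of an object, which count as different elements.

\begin{property}\label{canon}
Given a set $P$ of $N$ objects and a number $t\ge1$, we can write down a collection $\calC$ of \emph{canonical subsets} of $P$ in time $\Ost(N(1+N/t)^{d-1})$, with the following guarantee. For any object $z$, we can find in $\Ost(t)$ time a subcollection $\calC_z$ of $\Ost(1)$ subsets and a list $L_z$ of $\Ost(t)$ \emph{leftover} objects, which together contain exactly the objects of $P$ that intersect $z$.
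\end{property}

\begin{property}\label{empty}
Given a set of $N$ objects and a number $\tau\ge1$, we can maintain the set under deletions, and decide in $\Ost(\tau)$ time whether a query object intersects some remaining object. The construction and all the deletions take $\Ost(N+(N/\tau)^e)$ time in total.
\end{property}

We call the second structure an \emph{emptiness structure} with parameter $\tau$.

\subsection{A slowly changing family of connected sets}

Deleting one object can shatter a component into many pieces, and reinserting it can glue them back. To avoid paying for the pieces over and over, we keep older versions of the components, layered by age as in the logarithmic method~\cite{BS}.

Let $k\le n$ be powers of two with $k^d=O(n)$, and consider a sequence of at most $n$ updates starting from $S=\emptyset$. For $j=0,\ldots,J$, where $J=\lg(n/k)$, cut the sequence into \emph{$j$-blocks} of $2^jk$ updates. The $0$-blocks are called \emph{phases}. Let $X_j$ consist of the objects of $S$ that were inserted before the current $j$-block began. Then
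\[ S\supseteq X_0\supseteq X_1\supseteq\cdots\supseteq X_J=\emptyset, \]
and within a $j$-block both $X_j$ and $X_{j+1}$ undergo only deletions. The objects of $X_0$ are \emph{old}, and the other objects of $S$ are \emph{young}. At most $k$ objects are ever young during one phase.

A \emph{$j$-cluster} is a connected component of $X_j$ that is not contained in $X_{j+1}$. When a $j$-block begins, all previous $j$-clusters \emph{die} and the new ones are \emph{born}. Within the block, a $j$-cluster dies when one of its objects is deleted, and those of its pieces that are $j$-clusters are born. A cluster thus never changes during its life. The live $j$-clusters are disjoint, so all live clusters have total size at most $Jn$.

\begin{lemma}\label{clusters}\
\begin{itemize}
\item[\rm(i)] Every component of $X_0$ is a live cluster.
\item[\rm(ii)] At most $2Jn$ clusters are ever born.
\item[\rm(iii)] In total time $\Ost(n^2/k)$ we can maintain the components of all the $X_j$, with their sizes and member lists, and report all births and deaths. Given an old object, we can find in $\Ot(1)$ time the cluster that equals its component in $X_0$.
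\end{itemize}
\end{lemma}
\begin{proof}
For (i), let $K$ be a component of $X_0$, and take the largest $j$ with $K\subseteq X_j$. Then $K$ is a component of $X_j$ and is not contained in $X_{j+1}$.

For (ii), note that the objects of $X_j\setminus X_{j+1}$ were all inserted during the preceding $j$-block. Every $j$-cluster contains one of them, so at most $2^jk$ such clusters are alive at the end of a $j$-block. A deletion kills at most one $j$-cluster, so at most $2^jk$ die within the block. Hence at most $2\cdot2^jk$ are born per $j$-block, and at most $2n$ in all.

For (iii), we adapt \cite[Lemma~4]{CPR}. At the end of each phase, apply Property~\ref{canon} to the young objects with $t=1$, and query with every $z\in S$. This takes time $\Ost(k^d+n)=\Ost(n)$. Record the pair $(C,\{z:C\in\calC_z\})$ for each canonical subset $C$, and the pair $(\{p\},\{z\})$ for each $p\in L_z$. The pairs have total size $\Ost(n)$.

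In a recorded pair $(A,B)$, every object of $A$ intersects every object of $B$. The survivors of $A\cup B$ are therefore connected as long as each side has a survivor. Conversely, any two intersecting old objects lie on opposite sides of a pair recorded for the phase in which the later one was inserted.

For each $j$, keep a multigraph $H_j$ on $X_j$ in the structure of~\cite{HLT}. When a $j$-block begins, go through the pairs recorded for the phases of the preceding $j$-block. For each pair with survivors on both sides, add a path through its survivors. To delete an object, bypass it in every path, inserting the bypass edge before removing its two edges. Remove a whole path when one side of its pair becomes empty. Then $H_j$ has the same components as $X_j$, and it undergoes $\Ost(n)$ edge updates for each phase.

With each component of $H_j$, store a label, its members, its size, and its number of members outside $X_{j+1}$. Recompute these from the spanning forest in $\Ot(n)$ time when a $j$-block begins. Within the block, components only split, and we relabel the smaller side of each split. This costs $\Ot(n)$ per block. The stored counts identify the clusters, and the labels of an object in $X_0,\ldots,X_{J-1}$ identify the cluster in~(i).
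\end{proof}

\subsection{Putting it together}

\begin{theorem}\label{main}
Suppose that Properties~\ref{canon} and~\ref{empty} hold, and let
\[ 0\le\gamma\le\min\left\{\frac1{d+2},\ \frac{2}{d+2e+2}\right\}. \]
Then we can maintain a set of $n$ objects in $\Ost(n^{1-\gamma})$ amortized time per update, and answer connectivity queries in $\Ost(n^\gamma)$ time.
\end{theorem}
\begin{proof}
It suffices to handle $n$ updates, starting from the empty set, in total time $\Ost(n^{2-\gamma})$, where $n$ is a power of two. Indeed, when the set has $s\ge1$ objects, we may choose $n\in[2s,4s)$, insert the objects into a new structure, and start over after $\lceil s/2\rceil$ further updates.

Let $k$ be the largest power of two not exceeding $n^\gamma$, and put $T=n/k$ and $\tau=T/k$. The hypothesis on $\gamma$ gives
\begin{equation}\label{budget}
k^{d+1}\le T\qquad\mbox{and}\qquad k^{d+2e+1}/n\le T.
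\end{equation}
In particular $k^e\le T$ and $\tau\ge1$. We will spend $\Ost(T)$ time per update, $\Ost(T)$ time per cluster, and $\Ost(n)$ time per phase. By Lemma~\ref{clusters}, this is within the required total.

Call a cluster \emph{small} if it has at most $k$ objects, and \emph{medium} if it has more than $k$ but at most $T$. Larger clusters are ignored. Instead, we keep track of the components of $X_0$ with more than $T$ objects, and call these \emph{huge}. The young objects and the huge components are the \emph{terminals}. There are at most $2k$ terminals at any time.

\paragraph{The data structure.}
\begin{itemize}
\item Every small or medium cluster $K$ has its own emptiness structure, with parameter $\lceil|K|/k\rceil$.

\item When a phase begins, every live small cluster that has not yet been \emph{filed} is filed into a \emph{group}, by the logarithmic method~\cite{BS}. A newly filed cluster forms a group of rank $0$. Two groups of equal rank are replaced by one group of the next rank, holding their live clusters. There are $O(\lg n)$ groups, and no group is rebuilt in the middle of a phase.

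To build a group, take a copy of every member of each of its clusters, tagged with that cluster. Apply Property~\ref{canon} to the copies with $t=T$. For each canonical subset $C$, form the \emph{bucket} $\widehat C$, which holds \emph{all} members of every live cluster whose tag occurs in $C$. When a cluster dies, its copies are deleted from all buckets.

A young object $z$ \emph{owns} the buckets $\widehat C$ with $C\in\calC_z$, over all groups. It thus owns $\Ost(1)$ buckets. A bucket may have several owners.

\item When a phase begins, each huge component $W$ is cut arbitrarily into $\lceil|W|/T\rceil$ buckets of size at most $T$, which it owns. When a deletion breaks $W$ into pieces, the largest piece, if still huge, keeps the identity and the buckets of $W$, and all other objects are deleted from these buckets. Every other huge piece becomes a new terminal with new buckets. If no piece is huge, $W$ is discarded.

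\item Every bucket has an emptiness structure with parameter $\tau$.

\item We maintain a multigraph $G^*$ in the structure of~\cite{HLT}. Its vertices are the terminals and the live small and medium clusters. It has the following edges:
\begin{enumerate}
\item[(a)] an edge between any two young objects that intersect;
\item[(b)] an edge between a young object and each unfiled small or medium cluster that it intersects;
\item[(c)] an edge between a young object $z$ and each live filed cluster whose tag occurs in $L_z$;
\item[(d)] a \emph{tentative} edge $uw$, labeled $B$, for each young object $u$, each terminal $w\ne u$, and each bucket $B$ owned by $w$.
\end{enumerate}
A tentative edge is created once, when the later of its two endpoints appears. It is \emph{true} if $u$ currently intersects an object of $B$, and \emph{false} otherwise. Buckets only shrink, so a false edge stays false.
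\end{itemize}

Every update ends with a \emph{cleanup}. As long as the spanning forest of $G^*$ contains a tentative edge that has not been tested in this cleanup, we test it by one emptiness query, and delete it for good if it is false. Afterwards, all tentative edges of the forest are true. Moreover, every tentative edge that is currently true is still in $G^*$.

\paragraph{Justification.}
We show that after a cleanup, two terminals are connected in $G^*$ if and only if they are connected in $S$.

Each vertex of $G^*$ stands for a connected subset of $S$, and edges of types (a)--(c) join subsets that intersect. Next, every object in a bucket is connected in $S$ to each owner of the bucket. This is clear for a huge owner. If a young object $z$ owns $\widehat C$, then each object of $\widehat C$ lies in a live cluster with a member in $C$, and that member intersects $z$. Hence the endpoints of a true edge are connected in $S$. The forest has no false edges, so terminals connected in $G^*$ are connected in $S$.

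For the converse, take a path in $S$ between two terminals and cut it at its young objects. Each run of old objects lies in one component of $X_0$. It therefore suffices to check three cases.
\begin{itemize}
\item Two young objects intersect. They are joined by an edge of type~(a).
\item A young object $u$ intersects a huge component $W$. Then $u$ intersects an object in one of the buckets of $W$, and the corresponding edge $uW$ is true.
\item Young objects $u\ne v$ intersect the same non-huge component $K$ of $X_0$. By Lemma~\ref{clusters}(i), $K$ is a live small or medium cluster. If $K$ is unfiled, both objects are joined to it by edges of type~(b). If $K$ is filed and both have edges of type~(c) to it, we are also done. Otherwise one of them, say $v$, has no such edge. By Property~\ref{canon}, a copy tagged $K$ then lies in some $C\in\calC_v$. So all of $K$ is in the bucket $\widehat C$ owned by $v$, and the edge $uv$ labeled $\widehat C$ is true.
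\end{itemize}

\paragraph{Queries.}
Two old objects in the same component of $X_0$ are connected. Otherwise, we replace each query object by a terminal connected to it. Young objects and objects of huge components need no work. For any other object, find the cluster $K$ that equals its component in $X_0$, and look for a young object that intersects $K$. If $K$ is medium, take any neighbor of $K$ in $G^*$. If $K$ is small, test all young objects against its own emptiness structure, in $\Ost(1)$ time each.

If no young object intersects $K$, then $K$ is a component of $S$ and the answer is no. Otherwise, one query in $G^*$ finishes the job. The cost is $\Ost(k)$.

\paragraph{Cost of the groups.}
Suppose that a group is built from $g$ clusters with $N$ members in all. Then $N\le gk$. Also $N\le Jn$, since the clusters are alive. So $N/T=\Ot(k)$, and the canonical subsets have construction time and total size $\Ost(gk\cdot k^{d-1})$.

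Each bucket satisfies $|\widehat C|\le\min\{k|C|,N\}$. Since $\tau=n/k^2$, its emptiness structure costs, over its whole life,
\[ \Ost\!\left(|\widehat C|\,\bigl(1+N^{e-1}/\tau^e\bigr)\right)\;=\;\Ost\!\left(k|C|\,\bigl(1+k^{2e}/n\bigr)\right). \]
Summing over $C$ gives $\Ost(g\,k^{d+1}(1+k^{2e}/n))$, which is $\Ost(gT)$ by~(\ref{budget}). A cluster takes part in at most one construction per rank, so it pays $\Ost(T)$ in total.

\paragraph{Cost of the huge components.}
When a phase begins, we reset $G^*$ to $\Ot(n)$ isolated vertices and form the buckets of the huge components. During the phase, an object moves to another bucket only when the size of its component at least halves. The huge terminals of one phase thus have total initial size $O(n\lg n)$, and own $O(k\lg n)$ buckets in all. Each of these buckets costs $\Ost(T+(T/\tau)^e)=\Ost(T+k^e)=\Ost(T)$. The same halving argument pays for listing the objects to be deleted from them. The cost per phase is $\Ost(n)$.

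\paragraph{Cost of the clusters and of edges (a)--(c).}
The deletion of an edge is charged to its creation. The own structure of a cluster $K$ costs $\Ost(|K|+k^e)=\Ost(T)$. If $K$ is born in the middle of a phase, we test it against the at most $k$ young objects, in time $\Ost(k\lceil|K|/k\rceil)=\Ost(T)$.

When an object $z$ is inserted, its edges of type~(a) take $\Ot(k)$ time. Querying the groups gives its edges of type~(c) and its buckets in $\Ost(T)$ time. For type~(b), we test $z$ against all unfiled small and medium clusters. The medium ones take time $\Ost(\sum_K|K|/k)=\Ost(T)$ together. A small cluster is unfiled only in the phase of its birth, so it is tested at most $k$ times and can pay for these tests itself.

\paragraph{Cost of the tentative edges.}
During a phase there are at most $k$ young objects, and $\Ost(k)$ pairs of an owner and a bucket. Hence $\Ost(k^2)$ tentative edges are created. Each fails a test at most once, so the failed tests cost $\Ost(k^2\tau)=\Ost(n)$ per phase.

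An edge that passes its test stays in the forest until the cleanup ends. Such edges join terminals and form no cycle, so fewer than $2k$ tests are passed in one cleanup. They cost $\Ost(k\tau)=\Ost(T)$ per update.

\paragraph{Finale.}
All costs are within the budget, so $n$ updates take time $\Ost(nT)=\Ost(n^{2-\gamma})$.
\end{proof}

The proof uses nothing about intersection except that it is a symmetric relation. It therefore applies equally to vertex updates in any graph, however dense, whose adjacency relation has the two properties.

\section{Semialgebraic Objects, Balls, and Simplices}\label{sec:objects}

We say that a class has \emph{$d$ degrees of freedom} if the following holds. From each object $z$ we can compute, in constant time, a constant number of points $z^{(1)},z^{(2)},\ldots\in\R^d$. Whether $p$ intersects $z$ is then a fixed Boolean combination of sign conditions on fixed polynomials of the form $f(p^{(i)},z^{(j)})$. This is the \emph{reduced parametric dimension} of~\cite{AAEKS}. By quantifier elimination, it includes every semialgebraic family of sets described by $d$ real parameters.

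\subsection{Tools from range searching}

We rely on three published results.
\begin{itemize}
\item \emph{Partitioning}~\cite{Guth,AAEZ}. Let $N$ semialgebraic sets in $\R^d$ be given, each of constant complexity and of dimension less than $d$, and let $r$ be a constant. In $O(N)$ expected time we can compute a nonzero polynomial $f$ of degree at most $r$, such that each of the $O(r^d)$ components of $\R^d\setminus Z(f)$ meets $O(N/r)$ of the sets. The constants in the last two bounds do not depend on~$r$.
\item \emph{Counting}~\cite[Appendix~A]{AAEKS}. Given $N$ objects with $d\ge2$ degrees of freedom and $N\le M\le N^d$, after $\Ost(M)$ expected preprocessing time we can count the objects intersecting a query object in $\Ost(N/M^{1/d})$ time.
\item \emph{Halfspace searching}~\cite{AM}. Given $N$ points in $\R^m$, $m\ge3$, and $N\le M\le N^{\lfloor m/2\rfloor}$, after $\Ost(M)$ preprocessing time we can test a halfspace for emptiness in $\Ost(N/M^{1/\lfloor m/2\rfloor})$ time, and delete a point in $\Ost(M/N)$ amortized time.
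\end{itemize}

The first part of the next lemma is the point enclosure structure of~\cite{AAEZ,AAEKS}, stopped early. We include a proof because we need it in this particular form.

\begin{lemma}\label{semialg}
A class with $d$ degrees of freedom satisfies Property~\ref{canon}, and satisfies Property~\ref{empty} with $e=d$.
\end{lemma}
\begin{proof}
For Property~\ref{canon}, write the predicate as a disjunction of conjunctions. Canonical subsets may overlap, so each conjunction can be treated separately. Its $i$-th condition says that a point derived from $z$ lies in a set $\sigma_i(p)\subseteq\R^{d_i}$ of constant complexity, where $d_i\le d$. We build a tree by induction on $s=\sum_i(d_i+1)$.

If no condition remains, the current set is a canonical subset. Otherwise, if $N\le t$, we store the set as a list; a query scans the list to find leftovers. If $d_1=0$, we discard the objects that fail the first condition, and drop that condition. In the remaining case, apply the partitioning result to the boundaries of the sets $\sigma_1(p)$, with a large constant $r$.
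\begin{itemize}
\item For each component of $\R^{d_1}\setminus Z(f)$, recurse on the $O(N/r)$ objects whose boundary meets it, keeping all conditions. For every other object, $\sigma_1(p)$ contains the component or misses it. Recurse on those that contain it, dropping the first condition.
\item Cut $Z(f)$ into $O(1)$ pieces by a cylindrical algebraic decomposition~\cite{BPR}. Each piece maps injectively to $\R^{d_1-1}$ when a suitable coordinate is omitted. For each piece, recurse on all objects, replacing $\sigma_1(p)$ by the image of its intersection with the piece. This decreases~$s$.
\end{itemize}
A query follows the component or piece containing its point. It descends through $O(\lg N)$ nodes with the same $s$, and starts one search with smaller $s$ at each of them. It therefore reaches polylogarithmically many canonical subsets and lists.

The construction time satisfies $F_s(N)=O(N)$ for $N\le t$, and otherwise
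\[ F_s(N)\le c\,r^dF_s(cN/r)+O(F_{s-1}(N))+O(N), \]
where $c$ does not depend on $r$. The sets $\sigma_i(p)$ do not change while $s$ stays the same, so we may choose $r$ with $c^{1+d+\eps}r^{-\eps}\le1/2$. Induction gives $F_s(N)=O(t(N/t)^{d+\eps})$ for $N\ge t$, as required.

For Property~\ref{empty} with $d=1$, apply Property~\ref{canon} with $t=1$ and count the surviving objects in each canonical subset. For $d\ge2$, use the counting structure with $M=\max\{N,(N/\tau)^d\}$, whose query time is $\Ost(\tau)$. Keep the deleted objects in $O(\lg N)$ further counting structures with the same $\tau$, by the logarithmic method, and subtract their counts. The structures of size $2^i$ cost $\Ost((N/2^i)(2^i+(2^i/\tau)^d))=\Ost(N+(N/\tau)^d)$ in total.
\end{proof}

\subsection{The bounds}

\begin{corollary}\label{cor}
Update time $\Ost(n^{1-\gamma})$ and query time $\Ost(n^\gamma)$ are attainable
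\begin{itemize}
\item[\rm(i)] with $\gamma=2/(3d+2)$ for any class with $d\ge2$ degrees of freedom, and with $\gamma=1/3$ for $d=1$;
\item[\rm(ii)] with $\gamma=1/(D+3)$ for balls in $\R^D$;
\item[\rm(iii)] with $\gamma=2/(3\lfloor(D+1)^2/4\rfloor+2)$ for simplices of any dimensions in $\R^D$, $D\ge2$.
\end{itemize}
Every smaller $\gamma\ge0$ is attainable as well.
\end{corollary}
\begin{proof}
Part (i) is Theorem~\ref{main} with $e=d$, by Lemma~\ref{semialg}.

For (ii), balls have $d=D+1$ degrees of freedom. A ball with center $x$ and radius $\rho$ meets a query ball with center $y$ and radius $\rho'$ exactly when
\[ (|x|^2-\rho^2)-2\,y\cdot x-2\rho'\rho+(|y|^2-\rho'^2)\le0. \]
This is a halfspace condition on the point $(x,\rho,|x|^2-\rho^2)\in\R^{D+2}$. Put $e=\lfloor D/2\rfloor+1$. Halfspace searching with $M=\max\{N,(N/\tau)^e\}$, rebuilt whenever half of the points are gone, gives Property~\ref{empty}. Since $2e\le d+2$, the minimum in Theorem~\ref{main} is $1/(d+2)=1/(D+3)$.

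For (iii), we check that simplices have $\lfloor(D+1)^2/4\rfloor$ degrees of freedom. Write each vertex $x$ as the vector $(x,1)\in\R^{D+1}$. Two simplices with vertex sets $A$ and $B$ meet exactly when there is a nonzero linear dependence with coefficients nonnegative on $A$ and nonpositive on $B$. If there is one, there is one of minimal support. Add the standard basis vectors to the side of $A$, with their coefficients required to be zero, so that the vectors have full rank. By Cramer's rule, the sign patterns of minimal dependences are determined by the signs of the $(D+1)\times(D+1)$ determinants of the vectors.

Such a determinant has $i$ rows from one side and $D+1-i$ rows from the other. Consider either block of rows. If it has deficient rank, the determinant vanishes. Otherwise, row operations bring it to a form containing an identity matrix, with $i(D+1-i)\le\lfloor(D+1)^2/4\rfloor$ free entries. The sign of the determinant is determined by the free entries of the two blocks and by discrete data: the pivot columns and the sign change caused by the row operations. The discrete data can be encoded in further points $z^{(j)}$.
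\end{proof}

\section{Limits}\label{sec:limits}

\paragraph{The trade-off.}
Henzinger et al.~\cite{HKNS} showed that, for any $0<\gamma<1$ and $\delta>0$, subgraph connectivity with polynomial preprocessing, update time $O(m^{1-\gamma-\delta})$, and query time $O(m^{\gamma-\delta})$ would give a truly subcubic algorithm for online Boolean matrix-vector multiplication. By Chan's embedding~\cite{Chan}, the same holds for every class that contains the axis-parallel segments in $\R^3$. For such a class, and in particular for simplices in $\R^3$, the two exponents in Corollary~\ref{cor} cannot both be lowered without that consequence.

\paragraph{Linear-space canonical subsets.}
The method of~\cite{CPR} attaches a new object to about $n^{1-b}$ canonical subsets of the old objects, and then reasons only about the resulting graph. These subsets may be singletons. A method that knows no more than this must therefore cope with new vertices having $n^{1-b}$ arbitrary neighbors. The following variant of the reductions in~\cite{Chan,AV,HKNS} shows that this is expensive.

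\begin{proposition}\label{lower}
Let $0<b<1$ and $0<\delta\le b/2$. Consider subgraph connectivity on a graph of size $O(n)$, with the additional operations of inserting and deleting a vertex of degree $O(n^{1-b})$. Suppose that, after polynomial preprocessing, all operations take $O(n^{1-b/2-\delta})$ amortized time. Then triangles can be detected in truly subcubic time, through a combinatorial reduction.
\end{proposition}
\begin{proof}
Take a tripartite graph with parts $A,B,W$ of size $h=n^c$, for a large constant $c$. Put $\ell=n^{b/2}$. Cut $A$ into blocks of size $n/\ell$ and $B$ into blocks of size $\ell$. For each pair of blocks $A',B'$, preprocess the bipartite graph between them, which has at most $n$ edges. Include an isolated vertex $x$ and a vertex $y$ adjacent to all of $B'$. The vertices of $A'\cup\{x,y\}$ are always on.

For each $w\in W$, switch on exactly the neighbors of $w$ in $B'$. Cover its neighbors in $A'$ by $\ell$ new vertices, each adjacent to $x$ and to at most $n/\ell^2=n^{1-b}$ of these neighbors. If $w$ forms a triangle with $A'$ and $B'$, then $x$ is connected to $y$. Conversely, the first edge by which a path from $x$ enters $B'$ completes such a triangle. After the query, delete the new vertices.

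This takes $O(\ell)$ operations for each $w$. The total time is $(h^2/n)\cdot O(n^{O(1)}+h\,n^{1-\delta})$, which is $O(h^3/n^\delta)$ when $c$ is large enough.
\end{proof}

With $b=1/d$, Proposition~\ref{lower} puts the limit of that approach at a saving of $1/(2d)$, as far as combinatorial algorithms are concerned, unless triangle detection has a truly subcubic combinatorial solution. Corollary~\ref{cor} exceeds this saving for every $d\ge3$. It can do so because Property~\ref{empty} compares a new object with an entire bucket without listing the object's neighbors.

\section{Open Problems}

The main question left open is whether update time $\Ost(n^{1-1/d})$ is possible for all classes with $d\ge3$ degrees of freedom. For $d\le2$, the lower bound of~\cite{JX} rules this out for combinatorial algorithms, under the combinatorial $4$-clique hypothesis. For balls we miss this target by an additive $2$ in the denominator. In general, the bottleneck is the second inequality of~(\ref{budget}), that is, the cost of storing each small cluster in the emptiness structures of many buckets.

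The clusters of one level are pairwise disjoint connected sets, a fact that should be useful in the plane. Can it lead to update time $\Ost(\sqrt n)$ for line segments? It would also be interesting to obtain our bounds in near-linear space, or in the worst case.

\end{document}
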